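\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CoInd}{\operatorname{CoInd}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{example}[equation]{Example}

\title{A short proof of the derived Chouinard theorem for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chouinard's theorem, descendability, conservativity, discrete $p$-toral groups}
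\subjclass[2020]{55R35; 18F99, 20J06, 55P42}

\begin{document}

\begin{abstract}
We give short proofs of the Chouinard theorem and of the weak descendability theorem of Castellana and G\'omez for cochains on classifying spaces of infinite groups. The new ingredient is a splitting: the mod $p$ cochains of a locally finite Artinian group are a module retract of the cochains of a single finite subgroup. This reduces Chouinard's theorem for such groups directly to the finite case. For an arbitrary commutative ring spectrum of coefficients, we obtain descendability by showing that one map is tensor-nilpotent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $p>0$. By a theorem of Chouinard \cite{Cho76}, a module over the group algebra $kG$ of a finite group is projective as soon as its restrictions to all elementary abelian $p$-subgroups are. There is a counterpart for modules over the ring spectrum $C^*(BG;k)$: such a module is zero as soon as its extensions of scalars to all the rings $C^*(BE;k)$ are zero, where $E$ is an elementary abelian $p$-subgroup. This is due to Benson--Krause \cite{BK08} for finite groups and to Benson--Greenlees \cite{BG14} for compact Lie groups.

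For infinite discrete groups the question arose in the work of Barthel--Castellana--Heard--Valenzuela \cite{BCHV19}. They reduced the stratification of cochains on $p$-local compact groups to a Chouinard theorem, for both induction and coinduction, for discrete $p$-toral groups. Castellana and G\'omez settled the case of induction in \cite{CG26a}, and the full statement in \cite[Theorem 1.1]{CG26b}. We reprove their theorem in the following stronger form; see Theorem~\ref{thm-chouinard}.

\begin{theorem}\label{intro-chouinard}
Suppose that $G$ has a finite model for $\EG$, or that $G$ is locally finite and Artinian. Let $R$ be a field of characteristic $p$, or any commutative $\Fp$-algebra in spectra. Then
\[
C^*(BG;R)\in\Thick\bigl(C^*(BE;R)\mid E\in\cE_p(G)\bigr)\subseteq \Mod_{C^*(BG;R)}.
\]
In particular, each of the families $(\Ind_G^E)_{E\in\cE_p(G)}$ and $(\CoInd_G^E)_{E\in\cE_p(G)}$ is jointly conservative.
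\end{theorem}

The difficult case is that of a locally finite Artinian group. The argument of \cite{CG26b} builds $C^*(BG;k)$ from infinite products of cochains of finite subgroups. It must therefore bound, uniformly over all finite subgroups $H$, the number of steps needed to build $C^*(BH;k)$ from elementary abelian subgroups. The bound comes from a unitary embedding of $G$, equivariant cell structures on a flag-type manifold, and the Eilenberg--Moore spectral sequence \cite[Proposition 3.12]{CG26b}. The argument also uses the finiteness of the set of conjugacy classes of elementary abelian subgroups, and derived defect bases of genuine equivariant spectra.

All of these steps can be omitted, because one finite subgroup is enough. The next statement is Theorem~\ref{thm-split}.

\begin{theorem}\label{intro-split}
A locally finite Artinian group $G$ has a finite subgroup $H$ such that, for every commutative $\Fp$-algebra $R$, the restriction map
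\[
C^*(BG;R)\longrightarrow C^*(BH;R)
\]
has a $C^*(BG;R)$-linear retraction.
\end{theorem}

Here is the idea. For large $H$, the fiber of $BH\to BG$ is, after a mod $p$ replacement, a $p$-adic torus of some rank $r$. Enlarging $H$ multiplies this torus by $p$, which is zero on reduced mod $p$ homology. The homology stops in degree $r$, so the obstruction to a splitting is gone after $r$ enlargements. Theorem~\ref{intro-chouinard} then follows at once from Carlson's theorem for finite groups. Carlson's theorem and the structure theorem for locally finite Artinian groups are our only substantial inputs, and both are used in \cite{CG26b} as well.

Castellana and G\'omez deduce their Chouinard theorem from a general descent theorem with arbitrary coefficients \cite[Theorem 1.2]{CG26b}. We do not need that result for Theorem~\ref{intro-chouinard}, but it too has a short proof, under exactly the original hypotheses; see Theorem~\ref{thm-descent}.

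\begin{theorem}\label{intro-descent}
Let $G$ be a discrete group with a finite-dimensional stable model for $\EG$, and let $R$ be a commutative ring spectrum with a $G$-finite derived defect base $\cF$. Then $\prod_{K\in\cF}C^*(BK;R)$ is a descendable $C^*(BG;R)$-algebra. In particular, the functor
\[
\Ind_\cF\colon \Mod_{C^*(BG;R)}\longrightarrow\prod_{K\in\cF}\Mod_{C^*(BK;R)}
\]
is weakly descendable.
\end{theorem}

Like the original proof, ours runs over the skeleta of the model. The original compares thick subcategories in several products of module categories, indexed by all finite subgroups. We stay in one module category and ask only which power of a fixed map annihilates a module, a condition that visibly passes to products. This also shows that a uniform bound over the finite subgroups is necessary as well as sufficient (Proposition~\ref{prop-bound}).

Let us indicate the origin of the tools. The closest precedent we know for Theorem~\ref{intro-split} is in \cite{CG26a}: for an exhaustion of $G$ by finite subgroups $G_n$, the map $C^*(BG;\Fp)\to\prod_n C^*(BG_n;\Fp)$ is a pure monomorphism. Passing between discrete and $p$-adic tori is standard; see Dwyer--Wilkerson \cite{DW94}. Lemma~\ref{lem-ghost} is a form of the ghost lemma \cite{Kel65,Chr98}. The exponents of Section~\ref{sec-descent} and their formal properties are those of Mathew--Naumann--Noel \cite{MNN17}; see also \cite{Mat17}. For finite groups, van Woerden \cite{vW17} records their behavior under uniformly bounded families and finite-dimensional complexes. Bounding nilpotence by the dimension of a $G$-complex goes back to Quillen \cite{Qui71}. No result of \cite{CG26a} or \cite{CG26b} is used in our proofs.

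\subsection*{Outline of the document}
Section~\ref{sec-prelim} fixes terminology and states the results we quote. Theorems~\ref{intro-split} and~\ref{intro-chouinard} are proved in Section~\ref{sec-chouinard}, and Theorem~\ref{intro-descent} in Section~\ref{sec-descent}. These two sections are independent of each other.

\subsection*{Notation and conventions}
Groups are discrete, and $\cE_p(G)$ is the set of elementary abelian $p$-subgroups of $G$, including the trivial one. Commutative ring spectra are $\mathbb{E}_\infty$-rings, and a ring is identified with its Eilenberg--MacLane spectrum. The thick subcategory generated by a collection $\mathcal X$ is denoted by $\Thick(\mathcal X)$. Complexes are graded homologically, and $\tau_{>n}P\to P$ is the truncation that keeps the homology in degrees greater than $n$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Modules over algebras of cochains}

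\begin{recollection}\label{rec-cochains}
Let $R$ be a commutative ring spectrum and put $A=C^*(BG;R)=R^{hG}$. For a spectrum $X$ with $G$-action, the function spectrum $F(X,R)$ is an $R$-module with $G$-action, so
\[
\Phi(X)=F(X,R)^{hG}
\]
is an $A$-module. The functor $\Phi$ turns colimits into limits. For a $G$-space $Y$ we have $\Phi(\Sigma^\infty_+Y)\simeq C^*(Y_{hG};R)$, with the module structure given by $Y_{hG}\to BG$. In particular $\Phi(\Sigma^\infty_+G/H)\simeq C^*(BH;R)$, and conjugate subgroups give equivalent $A$-modules.

When $R$ is an $\Fp$-algebra, we also have the exact functor
\[
\Psi\colon \mathbf D(\Fp G)^{\mathrm{op}}\longrightarrow\Mod_A,\qquad \Psi(P)=\Hom_{\Fp}(P,R)^{hG}.
\]
It satisfies $\Psi(C_*(Y;\Fp))\simeq C^*(Y_{hG};R)$, naturally in the $G$-space $Y$.
\end{recollection}

\begin{recollection}\label{rec-descendable}
For $H\leq G$, induction and coinduction are the functors
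\[
\Ind_G^H=C^*(BH;R)\otimes_A-,\qquad \CoInd_G^H=\Hom_A(C^*(BH;R),-).
\]
A commutative $A$-algebra $B$ is \emph{descendable} if $A$ lies in the thick tensor ideal of $\Mod_A$ generated by $B$. Extension of scalars along $A\to B$ is \emph{weakly descendable} if $A$ lies in the localizing tensor ideal generated by $B$. The first condition implies the second.

For a fixed $A$-module $M$, the modules $N$ with $N\otimes_AM=0$ form a localizing tensor ideal, and so do those with $\Hom_A(N,M)=0$. If either ideal contains $A$, then $M=0$. Hence, whenever $A$ lies in the localizing tensor ideal generated by a family of algebras $C^*(BH;R)$, the corresponding induction functors are jointly conservative, and so are the coinduction functors.
\end{recollection}

\subsection{Classifying spaces for proper actions}

\begin{recollection}\label{rec-models}
A model for $\EG$ is a $G$-CW complex with finite isotropy groups in which every finite subgroup has a contractible space of fixed points. It is \emph{finite} if it has finitely many equivariant cells.

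A \emph{stable model of dimension at most $d$} \cite[Section 3]{BDP17} is a sequence of proper $G$-spectra
\[
0=X^{-1}\to X^0\to\dots\to X^d\simeq S^0,\qquad X^j/X^{j-1}\simeq\bigvee_{i\in I_j}\Sigma^j\Sigma^\infty_+G/H_i,
\]
where the subgroups $H_i$ are finite and the sets $I_j$ are arbitrary. Passing to underlying spectra with $G$-action preserves wedges and cofiber sequences. We will only use the resulting sequence of spectra with $G$-action.
\end{recollection}

\subsection{Three results from group theory}

A group is \emph{Artinian} if its subgroups satisfy the descending chain condition.

\begin{recollection}[{\cite[Theorem 5.8]{KW73}}]\label{rec-chernikov}
A locally finite Artinian group has a normal subgroup $T$ of finite index which is a direct sum of finitely many groups $\mathbb Z/q^\infty$, for various primes $q$. In particular $T$ is abelian, and its $p$-th power map is surjective with finite kernel.
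\end{recollection}

\begin{recollection}[{\cite[Theorem V.6.4]{Bro82}}]\label{rec-abelian}
For an abelian group $L$ without $p$-torsion, there is a natural isomorphism $H_*(L;\Fp)\cong\Lambda^*(L/pL)$.
\end{recollection}

\begin{recollection}[{Carlson \cite{Car00}}]\label{rec-carlson}
Let $H$ be a finite group. The trivial module $\Fp$ is a direct summand of a finitely generated $\Fp H$-module that has a finite filtration whose subquotients are induced from elementary abelian $p$-subgroups. Finitely generated modules over a $p$-group are iterated extensions of $\Fp$, so
\[
\Fp\in\Thick\bigl(\Fp[H/E]\mid E\in\cE_p(H)\bigr)\subseteq\mathbf D(\Fp H).
\]
\end{recollection}

\section{Chouinard's theorem in characteristic \texorpdfstring{$p$}{p}}\label{sec-chouinard}

\subsection{Splitting off from a finite subgroup}

We begin with a criterion for a $G$-space to have a fixed point in the derived sense.

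\begin{lemma}\label{lem-ghost}
Let $Y_0\to Y_1\to\dots\to Y_r$ be $G$-maps between connected $G$-spaces, each inducing zero on reduced mod $p$ homology. Suppose that $H_i(Y_r;\Fp)=0$ for $i>r$. Then the augmentation $C_*(Y_r;\Fp)\to\Fp$ has a section in $\mathbf D(\Fp G)$.
\end{lemma}

\begin{proof}
Let $P_n$ be the kernel of the augmentation of $C_*(Y_n;\Fp)$, and let $\partial_n\colon\Sigma^{-1}\Fp\to P_n$ be the connecting map. The map $P_n\to P_{n+1}$ carries $\partial_n$ to $\partial_{n+1}$.

We claim that $\partial_n$ factors through $\tau_{>n}P_n$. This holds for $n=0$ because $Y_0$ is connected. Next, the composite
\[
\tau_{>n}P_n\longrightarrow\tau_{>n}P_{n+1}\longrightarrow\Sigma^{n+1}H_{n+1}(P_{n+1})
\]
factors through the zero map $\Sigma^{n+1}H_{n+1}(P_n)\to \Sigma^{n+1}H_{n+1}(P_{n+1})$. So the first arrow lifts to the fiber of the second, which is $\tau_{>n+1}P_{n+1}$. The claim follows by induction. Since $\tau_{>r}P_r=0$, we get $\partial_r=0$, and the augmentation splits.
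\end{proof}

\begin{theorem}\label{thm-split}
Let $G$ be a locally finite Artinian group. There is a finite subgroup $H\leq G$ such that, for every commutative $\Fp$-algebra $R$, restriction exhibits $C^*(BG;R)$ as a retract of $C^*(BH;R)$ in $\Mod_{C^*(BG;R)}$.
\end{theorem}

\begin{proof}
Take $T\trianglelefteq G$ as in Recollection~\ref{rec-chernikov}. Representatives for the cosets of $T$ generate a finite subgroup $H_0$ with $G=TH_0$. Put
\[
T_n=\{t\in T\mid t^{p^n}\in H_0\},\qquad H_n=T_nH_0.
\]
Each $T_n$ is a finite subgroup normalized by $H_0$. Hence the $H_n$ form an increasing chain of finite subgroups, and $H_n\cap T=T_n$.

\smallskip
\emph{The lattices.} Consider the abelian group
\[
V=\{(t_0,t_1,\dots)\in T^{\mathbb N}\mid t_{i+1}^p=t_i\text{ for all }i\},
\]
written additively, on which $G$ acts by conjugation. Multiplication by $p$ is bijective on $V$, with inverse the shift, and $T$ acts trivially on $V$. The map $\epsilon\colon V\to T$ given by $t_0$ is an equivariant surjection. The subgroups $L_n=\epsilon^{-1}(T_n)$ have no $p$-torsion and satisfy $L_n=pL_{n+1}$. So they are all isomorphic, and $L_n/pL_n\cong L_1/L_0\cong T_1/T_0$ has a finite dimension $r$ independent of $n$. Recollection~\ref{rec-abelian} now gives:
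\begin{enumerate}
\item[(i)] the reduced mod $p$ homology of $V$ is zero;
\item[(ii)] $H_i(L_n;\Fp)=0$ for $i>r$;
\item[(iii)] the inclusion $L_n\subseteq L_{n+1}$ is zero on reduced mod $p$ homology.
\end{enumerate}

\smallskip
\emph{Replacing $H_n\to G$ by a surjection.} Let $\Gamma_n=V\rtimes H_n$ and define
\[
\pi_n\colon\Gamma_n\longrightarrow G,\qquad \pi_n(v,h)=\epsilon(v)h.
\]
This is a homomorphism because $\epsilon$ is equivariant, and it is onto because $G=TH_n$. Its kernel is $\{(v,\epsilon(v)^{-1})\mid v\in L_n\}$. Since $T$ acts trivially on $V$, projection to $v$ identifies this kernel with the group $L_n$, compatibly with the inclusions $\Gamma_n\leq\Gamma_{n+1}$.

By (i) and the Hochschild--Serre spectral sequence, the projection $\Gamma_n\to H_n$ is a mod $p$ homology isomorphism, and hence so is its section $H_n\to\Gamma_n$. The composite of this section with $\pi_n$ is the inclusion $H_n\leq G$. We therefore have an equivalence of $C^*(BG;R)$-algebras
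\begin{equation}\label{eq-replace}
C^*(B\Gamma_n;R)\xrightarrow{\ \simeq\ }C^*(BH_n;R).
\end{equation}

\smallskip
\emph{The splitting.} Let $Y_n=E\Gamma_n/\ker\pi_n$ be the fiber of $B\pi_n$, formed with a functorial model of $E\Gamma_n$. It is a $G$-space of type $K(L_n,1)$ with $(Y_n)_{hG}\simeq B\Gamma_n$ over $BG$. The $G$-map $Y_n\to Y_{n+1}$ induces the inclusion $L_n\subseteq L_{n+1}$ on fundamental groups. By (ii), (iii) and Lemma~\ref{lem-ghost}, the augmentation $C_*(Y_r;\Fp)\to\Fp$ has a section. Applying $\Psi$, we obtain a $C^*(BG;R)$-linear retraction of $C^*(BG;R)\to C^*(B\Gamma_r;R)$. By \eqref{eq-replace}, the subgroup $H=H_r$ has the required property.
\end{proof}

\begin{example}
Let $p=2$, let $G=\mathbb Z/2^\infty\rtimes\mathbb Z/2$ with the inversion action, and let $H_0$ be the second factor. Then $V=\mathbb Q_2$, $L_n=2^{-n}\mathbb Z_2$ and $r=1$, so $H$ is a Klein four-group. In cohomology we recover the fact that the ring of symmetric polynomials is a module summand of $\mathbb F_2[x,y]$.
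\end{example}

\begin{remark}
Theorem~\ref{thm-split} fails with integral coefficients. The torsion-free group $H^2(\mathbb Z/p^\infty;\mathbb Z)\cong\mathbb Z_p$ does not embed in the second cohomology of a finite group.
\end{remark}

\subsection{Passage to elementary abelian subgroups}

\begin{theorem}\label{thm-chouinard}
Let $G$ be a group with a finite model for $\EG$, or a locally finite Artinian group, and let $R$ be a commutative $\Fp$-algebra. Then $C^*(BG;R)$ belongs to
\[
\mathcal C=\Thick\bigl(C^*(BE;R)\mid E\in\cE_p(G)\bigr)\subseteq\Mod_{C^*(BG;R)}.
\]
Consequently, $(\Ind_G^E)_{E\in\cE_p(G)}$ and $(\CoInd_G^E)_{E\in\cE_p(G)}$ are both jointly conservative.
\end{theorem}

\begin{proof}
Let $H\leq G$ be finite. Inducing Recollection~\ref{rec-carlson} up to $G$, we see that $\Fp[G/H]$ lies in the thick subcategory of $\mathbf D(\Fp G)$ generated by the $\Fp[G/E]$ with $E\in\cE_p(H)$. Applying $\Psi$ gives $C^*(BH;R)\in\mathcal C$.

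If $G$ is locally finite and Artinian, Theorem~\ref{thm-split} now gives $C^*(BG;R)\in\mathcal C$. If $G$ has a finite model for $\EG$, its cellular chain complex is a finite resolution of $\Fp$ by finite sums of modules $\Fp[G/H]$ with $H$ finite. Applying $\Psi$ again gives $C^*(BG;R)\in\mathcal C$. The last assertion follows from Recollection~\ref{rec-descendable}.
\end{proof}

\section{Descendability for groups with finite-dimensional \texorpdfstring{$\EG$}{EG}}\label{sec-descent}

In this section $R$ is any commutative ring spectrum, $A=C^*(BG;R)$, and tensor products are taken over $A$.

\subsection{Exponents}

\begin{definition}
Let $B$ be a commutative $A$-algebra and let $\xi\colon I\to A$ be the fiber of $A\to B$. The \emph{exponent} $\exp_B(M)$ of an $A$-module $M$ is the least $n\geq0$ such that the composite
\[
I^{\otimes n}\otimes N\xrightarrow{\ \xi^{\otimes n}\otimes N\ }N\xrightarrow{\ f\ }M
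\]
is null for every map of $A$-modules $f\colon N\to M$. It is $\infty$ if there is no such $n$.
\end{definition}

It is enough to test the identity of $M$, so this is the exponent of \cite{MNN17,Mat17}. Allowing all $f$ makes the standard properties immediate.

\begin{lemma}\label{lem-exp}
\leavevmode
\begin{enumerate}
\item Every $B$-module has exponent at most $1$.
\item The modules of exponent at most $n$ are closed under shifts, retracts and arbitrary products.
\item For a fiber sequence $M'\to M\to M''$ we have $\exp_B(M)\leq\exp_B(M')+\exp_B(M'')$.
\item If $\exp_B(A)<\infty$, then $B$ is descendable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A map from $N$ to a $B$-module factors through $B\otimes N$, the cofiber of $\xi\otimes N$.

(2) Shifts and retracts are clear, and a map into a product is null if all its components are.

(3) Suppose that $a=\exp_B(M')$ and $b=\exp_B(M'')$ are finite, and let $f\colon N\to M$. The restriction of $f$ to $I^{\otimes b}\otimes N$ becomes null in $M''$, so it lifts to $M'$. The lift becomes null on $I^{\otimes a}\otimes I^{\otimes b}\otimes N$.

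(4) For $m=\exp_B(A)$, the map $\xi^{\otimes m}\colon I^{\otimes m}\to A$ is null, so $A$ is a retract of its cofiber. This cofiber is an iterated extension of the modules $B\otimes I^{\otimes j}$ with $0\leq j<m$.
\end{proof}

\begin{proposition}\label{prop-bound}
Suppose that $G$ has a stable model for $\EG$ of dimension at most $d$. Let $B$ be any commutative $A$-algebra, and let $e$ be the supremum of $\exp_B(C^*(BH;R))$ over the finite subgroups $H\leq G$. Then
\[
e\leq\exp_B(A)\leq(d+1)e.
\]
\end{proposition}

\begin{proof}
If $\xi^{\otimes m}$ is null, then every module has exponent at most $m$. This is the first inequality. For the second, apply $\Phi$ to the stable model. We have $\Phi(X^{-1})=0$ and $\Phi(X^d)\simeq A$, and for $0\leq j\leq d$ there are fiber sequences
\[
\prod_{i\in I_j}\Sigma^{-j}C^*(BH_i;R)\longrightarrow\Phi(X^j)\longrightarrow\Phi(X^{j-1}).
\]
The product has exponent at most $e$ by Lemma~\ref{lem-exp}(2). By Lemma~\ref{lem-exp}(3) and induction, $\exp_B(\Phi(X^j))\leq(j+1)e$.
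\end{proof}

\subsection{Derived defect bases}

It remains to read off a bound on $e$ from the hypothesis of Theorem~\ref{intro-descent}, which we now recall.

\begin{recollection}[{\cite[Definition 3.8]{CG26b}}]\label{rec-defect}
For a finite subgroup $H\leq G$, let $\cF_H$ be the derived defect base \cite{MNN19} of the Borel $H$-spectrum associated with $R$. This is a family of subgroups of $H$, and its definition will play no role. One says that $R$ has a \emph{$G$-finite derived defect base} if the following hold.
\begin{enumerate}
\item[(a)] The union of the families $\cF_H$ consists of finitely many $G$-conjugacy classes.
\item[(b)] There is an $n$ such that, for every finite $H\leq G$, the module $C^*(BH;R)$ is generated in at most $n$ steps by $\prod_{K\in\cF_H}C^*(BK;R)$ in $\Mod_{C^*(BH;R)}$.
\end{enumerate}
The base is then a set $\cF$ of representatives for the classes in (a). Steps are counted as in \cite{Rou08}. The objects generated by $W$ in one step are the retracts of finite sums of shifts of $W$. Each further step allows an extension by such an object, followed by passage to a retract.
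\end{recollection}

\begin{theorem}\label{thm-descent}
Suppose that $G$ has a stable model for $\EG$ of dimension at most $d$, and that $R$ has a $G$-finite derived defect base $\cF$, with $n$ as in \textup{(b)}. Put $B=\prod_{K\in\cF}C^*(BK;R)$. Then
\[
\exp_B(A)\leq n(d+1).
\]
In particular, $B$ is descendable and $\Ind_\cF\colon\Mod_A\to\prod_{K\in\cF}\Mod_{C^*(BK;R)}$ is weakly descendable.
\end{theorem}

\begin{proof}
Let $H\leq G$ be finite. Every $K\in\cF_H$ is conjugate to a member of $\cF$, so the $A$-module $C^*(BK;R)$ is equivalent to a factor of $B$ and has exponent at most $1$. Restricting (b) along $A\to C^*(BH;R)$ and using Lemma~\ref{lem-exp}, we get $\exp_B(C^*(BH;R))\leq n$. Proposition~\ref{prop-bound} gives the stated bound, and $B$ is descendable by Lemma~\ref{lem-exp}(4). Since $\cF$ is finite, $\Ind_\cF$ is extension of scalars along $A\to B$, and the last assertion follows.
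\end{proof}

By Recollection~\ref{rec-descendable}, induction and coinduction along $A\to B$ are therefore conservative, which is the Chouinard theorem of \cite[Section 4]{CG26b} for general coefficients.

\end{document}
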